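\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recall}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qCat}{\mathrm{qCat}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\cosp}{\mathord{\lrcorner}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
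\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\dia}{dia}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dlim}{lim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\title[Derivators and complete quasi-categories]{Derivators, complete quasi-categories, and homotopy limits of long towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18N60, 18N40; Secondary 03E55, 18G80, 55U35}

\begin{document}

\begin{abstract}
A complete and cocomplete quasi-category determines a strong derivator, which records the homotopy categories of its diagrams. We show that this construction is a biequivalence, from the homotopy 2-category of complete and cocomplete quasi-categories to the 2-category of all strong derivators, if and only if the inaccessible cardinal $\kappa$ that separates small from large is weakly compact. No presentability hypothesis is made. For arbitrary $\kappa$, every strong derivator comes from a quasi-category exactly when every $\kappa$-indexed tower of small 2-connected spaces has a non-empty homotopy limit. The last part of the paper constructs, in the constructible universe and for each $\kappa$ that is not weakly compact, a strong stable derivator that has no model.
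\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\qCat_2$ for the 2-category of quasi-categories whose hom-categories are the homotopy categories $h(D^C)$. Riehl and Verity showed in \cite{RV1} that limits and colimits in a quasi-category can be described inside this 2-category. In \cite{RV3} they used that description to prove completeness theorems for homotopy limits and for quasi-categories of algebras. On restricting attention to diagrams indexed by small categories, a quasi-category $C$ gives rise to the 2-functor
\[ \Ho(C)\colon A\longmapsto h(C^A). \]
If $C$ is complete and cocomplete then $\Ho(C)$ is a \emph{strong derivator}: it satisfies the axioms for a homotopy theory that go back to Grothendieck \cite{Gro} and Heller \cite{He}.

Do these two notions of a complete and cocomplete homotopy theory agree? There is reason for doubt. The constructions of \cite{RV3} take homotopy coherent diagrams as their input, and a derivator appears to have forgotten all coherence above dimension two. The purpose of this paper is to answer the question. The answer turns out to depend on the inaccessible cardinal $\kappa$ used to define the word ``small''.

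\begin{thm}\label{thm:main}
The 2-functor $\Ho$, from the full sub-2-category of $\qCat_2$ on the complete and cocomplete quasi-categories to the 2-category of strong derivators, is a biequivalence if and only if $\kappa$ is weakly compact.
\end{thm}

Call a complete and cocomplete quasi-category $C$ a \emph{model} of a derivator $\D$ if $\Ho(C)\simeq\D$. In a weakly compact universe, then, every strong derivator has a model, which is unique up to equivalence, and every morphism of strong derivators comes from a functor. In particular, the quasi-categories of algebras and the monadicity theorem of \cite{RV2,RV3} become available for derivators (Corollary~\ref{cor:monadic}).

Our second result isolates the obstruction to the existence of models. It is a homotopy limit.

\begin{thm}\label{thm:criterion}
Every strong derivator has a model if and only if every diagram of small 2-connected spaces indexed by $\kappa\op$ has a non-empty homotopy limit.
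\end{thm}

For compactly generated stable derivators the obstruction vanishes whatever $\kappa$ may be (Corollary~\ref{cor:compact}). In general it does not, even in the stable case.

\begin{thm}\label{thm:counter}
Assume the axiom of constructibility, and suppose that $\kappa$ is not weakly compact; for instance, let $\kappa$ be the least inaccessible cardinal. Then there is a strong stable derivator that has no model.
\end{thm}

Such a derivator does not come from a Quillen model category either, since the localisation of a model category is a model of its derivator \cite[Chapter 7]{Ci3}. If the size restrictions on the values of a derivator are dropped, then examples exist for every $\kappa$ without any additional axiom (Remark~\ref{rmk:zfc}). We do not know whether constructibility can be removed from Theorem~\ref{thm:counter} itself.

\subsection*{Derivators and size conventions}

Fix a strongly inaccessible cardinal $\kappa$. A set is \emph{small} if it has fewer than $\kappa$ elements, and a space is small if it is equivalent to a small Kan complex. We write $\Cat$ for the 2-category of categories in $V_\kappa$, $\one$ for the terminal category, $\Sp$ for the quasi-category of small spaces, and $\Cat_\infty$ for the quasi-category of quasi-categories. Limits and colimits inside a quasi-category are understood to be small.

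The values of a prederivator, and the quasi-categories to which we apply $\Ho$, are assumed to be locally small and of cardinality at most $\kappa$. This is the usual meaning of ``large but locally small''. After passing to a minimal model \cite[\S\S2.3.3, 5.4.1]{Lu}, we may suppose that isomorphic objects of such a quasi-category are equal and that each small set of objects spans a small simplicial subset.

\begin{defn}
A \emph{prederivator} is a 2-functor $\D$ from $\Cat\op$ to categories. An object $F\in\D(A)$ has an underlying diagram $A\to\D(\one)$, written $a\mapsto F_a$. We call $\D$ a \emph{derivator} if:
\begin{enumerate}[label=(D\arabic*)]
\item $\D$ takes small coproducts to products, up to equivalence;
\item a map in $\D(A)$ is invertible as soon as each of its components is;
\item each restriction functor $u^*$ has a left adjoint $u_!$ and a right adjoint $u_*$;
\item these Kan extensions are computed pointwise, as colimits and limits over comma categories.
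\end{enumerate}
It is \emph{strong} if moreover:
\begin{enumerate}[label=(D\arabic*),start=5]
\item each functor $\D(A\times[1])\to\D(A)^{[1]}$ is full and essentially surjective.
\end{enumerate}
It is \emph{stable} if it has a zero object and its cartesian and cocartesian squares coincide. The 1-cells and 2-cells between prederivators are pseudonatural transformations and modifications. See \cite{Gr,GPS} for the basic theory.
\end{defn}

We will use the following theorem of Arlin.

\begin{thm}[{\cite{Ar1}}]\label{thm:arlin}
For small quasi-categories $C$ and $D$, the functor
\[ h(D^C)\longrightarrow\Hom(\Ho(C),\Ho(D)) \]
is an equivalence of categories.
\end{thm}

It is enough that $C$ be small, because a morphism out of $\Ho(C)$ involves only a small set of isomorphism classes of objects of $D$.

\subsection*{Outline of the proof}

We construct a model in two steps:
\begin{enumerate}[label=(\Roman*)]
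\item Represent the part of $\D$ spanned by any small set of objects by a small quasi-category (\S\S\ref{sec:sset} and \ref{sec:small}).
\item Assemble these small quasi-categories into a large one (\S\S\ref{sec:towers} and \ref{sec:assemble}).
\end{enumerate}
Step (I) yields a chain of fully faithful functors that commutes only in $\qCat_2$. The possible coherent refinements of this chain form the homotopy limit of a tower of 2-connected spaces. In \S\ref{sec:counter} we reverse the process and encode an arbitrary such tower in a derivator.

Parts of the comparison were known. Renaudin \cite{Re} treated combinatorial model categories and derivators of small presentation. Fuentes-Keuthan, K\k{e}dziorek and Rovelli \cite{FKR} described the prederivators $\Ho(C)$ up to strict isomorphism. Lagkas-Nikolos \cite{LN} found derivators that are not strong, and so have no model. Triangulated categories without models appear in \cite{MSS}.

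The closest earlier work is Arlin's thesis \cite{Ar2}. It extends prederivators to quasi-categories by delocalisation, proves a Brown representability theorem for them, and gives conditions under which the small sub-prederivators of a derivator are representable. Step (I) is a result of that kind and follows that strategy; we prove it directly from (D1)--(D5) because we need it in exactly this form. What is new here is the passage from the small parts to the whole, and the proof that it can fail. The set theory used for Theorem~\ref{thm:counter} comes from Mitchell \cite{Mi}, Jensen \cite{Je}, and Bergfalk and Lambie-Hanson \cite{BLH}.

\section{Homotopy limits of towers}\label{sec:towers}

\begin{rec}\label{rec:towers}
By a \emph{tower} we mean a diagram $X\colon\kappa\op\to\Sp$. It classifies a right fibration $E\to\kappa$ with small fibres, and $\holim X$ is the space of sections of $E$ \cite[\S3.3.3]{Lu}. This space need not be small. Taking sections over the intervals $[0,\alpha]$ replaces $X$ by an equivalent strict functor valued in small Kan complexes.

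The cardinal $\kappa$ is \emph{weakly compact} if it has the tree property: every tower of non-empty small sets has a non-empty limit.
\end{rec}

\begin{lem}\label{lem:connected}
Let $\kappa$ be weakly compact and $n\geq-1$. The homotopy limit of a tower of $n$-connected spaces is $n$-connected.
\end{lem}

\begin{proof}
If the spaces are non-empty, then the sections of $E$ over the intervals $[0,\alpha]$ form a tower of non-empty small sets. An element of its limit is a section of $E$. This proves the case $n=-1$. The space of paths between two points of $\holim X$ is the homotopy limit of a tower of path spaces, so the general case follows by induction.
\end{proof}

\begin{lem}\label{lem:h-commutes}
Let $\kappa$ be weakly compact, and let $Q\colon\kappa\op\to\Cat_\infty$ be a diagram of locally small quasi-categories. Then $h(\holim Q_\alpha)\to\holim hQ_\alpha$ is an equivalence of categories.
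\end{lem}

\begin{proof}
For objects $x,y$ of $\holim Q_\alpha$, each fibre of
\[ \Map(x,y)\simeq\holim\Map(x_\alpha,y_\alpha)\longrightarrow\lim\pi_0\Map(x_\alpha,y_\alpha) \]
is the homotopy limit of a tower of connected spaces. It is therefore connected, so the functor is fully faithful. On maximal Kan complexes, the homotopy fibres of $Q_\alpha\to hQ_\alpha$ are small and simply connected. By Lemma~\ref{lem:connected} those of the map between the homotopy limits are non-empty, so the functor is essentially surjective.
\end{proof}

\subsection*{Making a chain coherent}

\begin{obs}\label{obs:h2}
For a quasi-category $E$, let $h_2E$ be the $(2,1)$-category obtained by 1-truncating its mapping spaces. Thus $h_2\Cat_\infty$ is $\qCat_2$ with its non-invertible 2-cells discarded, and functors $\kappa\to h_2\Cat_\infty$ are pseudofunctors $\kappa\to\qCat_2$.

Let $E\to\kappa$ be classified by a tower $X$. If $e$ and $e'$ lie over $\alpha\leq\beta$, then $\Map(e,e')$ is the space of paths in $X_\alpha$ from $e$ to the restriction of $e'$. Hence the spaces $X_\alpha$ are all 2-connected if and only if $h_2E\to\kappa$ is an equivalence.
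\end{obs}

\begin{prop}\label{prop:rectify}
Let $\alpha\mapsto C_\alpha$ be a pseudofunctor $\kappa\to\qCat_2$ whose values are small and whose transition functors $j_{\alpha\beta}$ are fully faithful. There is a tower $X$ of 2-connected spaces with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\holim X$ is non-empty, then the pseudofunctor is equivalent to one that underlies a functor $\kappa\to\Cat_\infty$.
\item If $j_{\alpha\beta}$ is dense, then $X_\beta\to X_\alpha$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be the homotopy pullback of $\Cat_\infty\to h_2\Cat_\infty$ along the given functor $\kappa\to h_2\Cat_\infty$. It has objects over every $\alpha$. For $\alpha\leq\beta$, the space of maps from an object over $\alpha$ to one over $\beta$ is the universal cover of the component of $j_{\alpha\beta}$ in $\Map(C_\alpha,C_\beta)$.

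Since $j_{\beta\gamma}$ is fully faithful, composition with it is an inclusion of components $\Map(C_\alpha,C_\beta)\to\Map(C_\alpha,C_\gamma)$. It therefore induces an equivalence between these universal covers. So every arrow of $E$ is cartesian, and $E\to\kappa$ is a right fibration. Its fibres form a tower $X$, which consists of 2-connected spaces by Observation~\ref{obs:h2}. A section of $E$ is a lift of the pseudofunctor, which proves (i).

The space $\Omega^2X_\beta$ is the identity component of the space $\End(\id_{C_\beta})$ of natural endomorphisms. The transition map is induced by the restriction
\[ \End(\id_{C_\beta})\longrightarrow\End(j_{\alpha\beta})\simeq\End(\id_{C_\alpha}). \]
If $j_{\alpha\beta}$ is dense, then $\id_{C_\beta}$ is its left Kan extension along itself, and this restriction is an equivalence. This proves (ii).
\end{proof}

\section{Evaluating a derivator on a simplicial set}\label{sec:sset}

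Throughout this section and the next, $\D$ is a strong derivator. In this section all simplicial sets are small.

\begin{rec}\label{rec:facts}
We use the following standard facts. For (c) see \cite{He,Ci2}, and for the rest see \cite{Gr}.
\begin{enumerate}[label=(\alph*)]
\item Right Kan extension along a Grothendieck fibration commutes with pullback of that fibration. In particular it is computed by limits over the fibres. The dual holds for opfibrations.
\item Restriction along a right adjoint does not change colimits.
\item If the nerve of $A$ is weakly contractible, then the limit and the colimit of a constant $A$-diagram with value $c$ are both $c$.
\item For each $B$, the prederivator $\D^B=\D(B\times-)$ is a strong derivator, and restriction in the variable $B$ preserves Kan extensions.
\item In a cocartesian square, the side opposite an invertible leg of the span is invertible.
\end{enumerate}
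\end{rec}

\begin{defn}
Let $\el X$ be the category of simplices of a simplicial set $X$. Call an arrow of $\el X$ \emph{final} if its underlying map $[m]\to[n]$ carries $m$ to $n$. Let $\D\ev X$ be the full subcategory of $\D(\el X)$ on the objects whose underlying diagrams invert the final arrows. This is strictly contravariant in $X$ and takes coproducts to products.
\end{defn}

\subsection*{Nerves, products and horns}

\begin{lem}\label{lem:last}
Let $F\in\D\ev K$. The canonical map $F_t\to\colim_{\el K}F$ is invertible in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $K$ is the nerve of a category with a terminal object $t$;
\item $K=\Lambda^n_k$ with $0<k\leq n$, and $t=n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Consider the subcategory of $\el K$ formed by the simplices that end at $t$ and the final arrows between them. Its inclusion has a left adjoint, which appends $t$ to a simplex. So the colimit may be computed over this subcategory. The vertex $t$ is initial in it and $F$ inverts all of its arrows. By (D2) the restriction of $F$ is therefore constant at $F_t$, and \ref{rec:facts}(c) applies.

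(ii) For $L\subset K$ write $c(L)=\colim_{\el L}F$. We first show:
\begin{equation}\tag{$*$}
\text{if $c(L_1\cap L_2)\to c(L_1)$ is invertible, then so is $c(L_2)\to c(L_1\cup L_2)$.}
\end{equation}
Let $G$ be the Grothendieck construction of the span $\el L_1\leftarrow\el(L_1\cap L_2)\to\el L_2$. The projection $q\colon G\to\el(L_1\cup L_2)$ is a fibration, each of whose fibres is a point or a span. By \ref{rec:facts}(a) and (c), $q^*$ is fully faithful, so $c(L_1\cup L_2)\cong\colim_Gq^*F$. As $G$ is opfibred over the span, this colimit is a pushout of $c(L_1)$ and $c(L_2)$ under $c(L_1\cap L_2)$. Now $(*)$ follows from \ref{rec:facts}(e).

By (i), $(*)$ and induction on the number of faces, $F_n\to c(L)$ is invertible whenever $L$ is a non-empty union of faces that contain the vertex $n$. This settles the case $k=n$. If $k<n$, let $L$ be the union of the codimension one faces opposite the vertices $i\neq k,n$. Then $\Lambda^n_k=\Delta^{n-1}\cup L$ and $\Delta^{n-1}\cap L=\Lambda^{n-1}_k$. By (i) and induction on $n$, the map $c(\Lambda^{n-1}_k)\to c(\Delta^{n-1})$ is invertible. Hence $F_n\cong c(L)\cong c(\Lambda^n_k)$.
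\end{proof}

\begin{prop}\label{prop:deloc}
Let $A$ be a small category and $X$ a simplicial set.
\begin{enumerate}[label=(\roman*)]
\item The last vertex functor $\el NA\to A$ induces an equivalence $\D(A)\to\D\ev{NA}$.
\item The functor $\el(X\times NA)\to\el X\times A$ induces an equivalence $\D^A\ev X\to\D\ev{X\times NA}$.
\item For $0<k<n$, the functor $\D\ev{\Delta^n}\to\D\ev{\Lambda^n_k}$ is essentially surjective.
\end{enumerate}
\end{prop}

\begin{proof}
In (iii) consider the last vertex functor $\el\Lambda^n_k\to[n]$, which factors through $\el\Delta^n$. In all three cases we then have a functor $p\colon\el K\to B$ that is surjective on objects. Each comma category $p\downarrow b$ has the form $\el K_b$ for a simplicial set $K_b$ over $K$. In (i), $K_a=N(A/a)$. In (ii), $K_{(\sigma,a)}=\Delta^m\times N(A/a)$ for an $m$-simplex $\sigma$. In (iii), $K_j=\Delta^j$ for $j<n$ and $K_n=\Lambda^n_k$.

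Let $F\in\D\ev K$. By (D4) and Lemma~\ref{lem:last}, $(p_!F)_b$ is the value of $F$ at the last vertex of $K_b$. In case (ii) this shows that $p_!F$ lies in $\D^A\ev X$. A simplex $\tau$ of $K$ defines a simplex of $K_{p\tau}$ ending at that vertex, so the unit $F\to p^*p_!F$ is invertible at $\tau$. Hence the unit is invertible. Since $p^*$ is conservative, the triangle identity shows that the counit is invertible on every object that $p^*$ carries into $\D\ev K$.
\end{proof}

\begin{obs}\label{obs:yoneda}
By (ii), an object $F\in\D\ev{X\times NA}$ has an underlying diagram $\dia F\colon A\to\D\ev X$ whose value at $a$ is the restriction of $F$ to $X\times\{a\}$. To define it, transport the underlying diagram of any $\tilde F$ along an isomorphism $p^*\tilde F\cong F$. The result does not depend on these choices, so $\dia$ is strictly natural in $X$ and $A$. By (D5), the functor
\[ \dia\colon\D\ev{X\times\Delta^1}\longrightarrow\D\ev X^{[1]} \]
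is full and essentially surjective.

Now let $C$ be a small quasi-category and $\xi\in\D\ev C$. We obtain functors
\[ \xi_X\colon h(C^X)\longrightarrow\D\ev X \]
which send $f\colon X\to C$ to $f^*\xi$ and $H\colon X\times\Delta^1\to C$ to $\dia(H^*\xi)$. The case $A=[2]$ shows that these are well defined and respect composition. The same formula makes $A\mapsto\D\ev{NA}$ a prederivator, and both the functors $\xi_{NA}$ and the equivalences of (i) are then strictly 2-natural. So $\xi$ determines a morphism $\Ho(C)\to\D$.
\end{obs}

\subsection*{Gluing}

\begin{lem}\label{lem:cospan}
Let $\cosp$ be the cospan category. Each functor $\D(B\times\cosp)\to\D(B)^{\cosp}$ is full and essentially surjective. Consequently, a cartesian square in $\D^B$ gives a weak pullback in $\D(B)$.
\end{lem}

\begin{proof}
Replacing $\D$ by $\D^B$, we may take $B=\one$. Left Kan extension identifies $\D(\cosp)$ with the objects of $\D([1]\times[1])$ whose value at $(0,0)$ is initial. Regarded as coherent arrows in $\D([1])$, these are the ones whose domain has the form $1_!y$. By (D5) and adjunction, $\D(\cosp)$ therefore maps fully and essentially surjectively to the category of triples consisting of $y\in\D(\one)$, $Q\in\D([1])$ and a map $y\to Q_1$. A second application of (D5), to $Q$, gives the first claim.

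For the second, a cone over the underlying cospan is a map of underlying diagrams out of a constant cospan. It lifts to $\D(\cosp)$, and so factors through the limit.
\end{proof}

Consider a span $X\leftarrow W\to Y$ of simplicial sets with pushout $P$. For a simplex $\sigma$ of $P$, let $X_\sigma$, $Y_\sigma$ and $W_\sigma$ be its preimages. They form a graph with vertices $X_\sigma\sqcup Y_\sigma$ and edges $W_\sigma$.

\begin{prop}\label{prop:glue}
Suppose that each of these graphs is a tree. Then the functor from $\D\ev P$ to the pseudo-pullback $\D\ev X\times_{\D\ev W}\D\ev Y$ is full and essentially surjective.
\end{prop}

\begin{proof}
Let $f$, $g$ and $m$ be the functors from $\el X$, $\el Y$ and $\el W$ to $\el P$. They are discrete fibrations, so $(f_*x)_\sigma\cong\prod_{\tau\in X_\sigma}x_\tau$, and likewise for $g$ and $m$.

The sets $\{\sigma\}$, $X_\sigma$, $Y_\sigma$ and $W_\sigma$ form a presheaf on $\el P\times[1]^2$. Given $F\in\D(\el P)$, restrict $F$ to the category of elements of this presheaf and right Kan extend to $\el P\times[1]^2$. By \ref{rec:facts}(a) the result is a coherent square
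\[
\begin{array}{ccc}
F&\longrightarrow&g_*g^*F\\
\downarrow&&\downarrow\\
f_*f^*F&\longrightarrow&m_*m^*F
\end{array}
\]
whose maps are induced by the units. At $\sigma$ its initial corner is $c=F_\sigma$. The limit of the remaining cospan
\begin{equation}\tag{$\dagger$}
c^{X_\sigma}\longrightarrow c^{W_\sigma}\longleftarrow c^{Y_\sigma}
\end{equation}
is the limit of the constant diagram $c$ over the poset of vertices and edges of a tree. By \ref{rec:facts}(c) this is $c$, so the square is cartesian. Compatible maps $f^*F'\to f^*F$ and $g^*F'\to g^*F$ transpose to a cone with summit $F'$, which factors through $F$ by Lemma~\ref{lem:cospan}. This proves fullness.

Now suppose given $x\in\D\ev X$ and $y\in\D\ev Y$, together with identifications of their restrictions with an object $w\in\D\ev W$. Use Lemma~\ref{lem:cospan} to lift $f_*x\to m_*w\leftarrow g_*y$ to a coherent cospan, and let $F$ be its limit. The projections transpose to maps $f^*F\to x$ and $g^*F\to y$ that agree on $W$.

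Fix $\sigma$. Because its graph is a tree, the given isomorphisms identify all of the values of $x$, $y$ and $w$ over $\sigma$ with one object $c$. The underlying diagram of our cospan at $\sigma$ is thus isomorphic to that of $(\dagger)$. By Lemma~\ref{lem:cospan} and (D2), this isomorphism lifts to the coherent cospans. Hence $F_\sigma$ projects isomorphically to each $x_\tau$ and each $y_\tau$ over $\sigma$. It follows that $f^*F\cong x$ and $g^*F\cong y$. Every final arrow of $\el P$ lifts to $\el X$ or to $\el Y$, so $F$ lies in $\D\ev P$.
\end{proof}

\begin{cor}\label{cor:glue}
The conclusion of Proposition~\ref{prop:glue} holds for every pushout along a monomorphism. Moreover, if $P$ is the union of $P_0\subset P_1\subset\cdots$, then the functor from $\D\ev P$ to the pseudo-limit of the categories $\D\ev{P_n}$ is full and essentially surjective.
\end{cor}

\begin{proof}
For a pushout along a monomorphism each graph is a star or a point. For the second claim, present $P$ as the pushout of
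\[ \coprod_{n\text{ even}}P_n\longleftarrow\coprod_nP_n\longrightarrow\coprod_{n\text{ odd}}P_n, \]
where $P_n$ maps to $P_n$ on one side and to $P_{n+1}$ on the other. Each graph is now a ray, and (D1) identifies the pseudo-pullback with the pseudo-limit.
\end{proof}

\section{The small parts of a derivator}\label{sec:small}

For a set $S$ of objects of $\D(\one)$, let $\D_S(A)\subset\D(A)$ be the full subcategory of diagrams each of whose values is isomorphic to a member of $S$. Define $\D_S\ev X$ in the same way. We can now complete step (I) by the cell attachment argument of Brown \cite{Br}; compare \cite{Ar2}.

\begin{thm}\label{thm:local}
For every small set $S$ there is a small quasi-category $C_S$ with $\Ho(C_S)\simeq\D_S$.
\end{thm}

\begin{proof}
A full and conservative functor is injective on isomorphism classes. So (D5) shows by induction that each $\D_S([1]^n)$ is essentially small. As $[n]$ is a retract of $[1]^n$, the same holds for $\D_S\ev{\Delta^n}\simeq\D_S([n])$.

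Suppose given a simplicial set $C$ and an object $\xi\in\D_S\ev C$. A \emph{problem} for an inclusion $K\subset L$ consists of a map $f\colon K\to C$, an object $y\in\D_S\ev L$ and an isomorphism $\phi\colon f^*\xi\cong y|_K$. A \emph{solution} consists of an extension $g\colon L\to C$ of $f$ and an isomorphism $g^*\xi\cong y$ that restricts to $\phi$.

\emph{Construction.} Start with $C_0=\emptyset$. Given $(C_m,\xi_m)$, consider all problems for the inclusions $\partial\Delta^n\subset\Delta^n$ in which $y$ lies in a fixed skeleton. They form a small set. Attach one $n$-cell to $C_m$ for each of them, and call the result $C_{m+1}$. By (D1) and Corollary~\ref{cor:glue}, there is an object $\xi_{m+1}\in\D_S\ev{C_{m+1}}$ with an isomorphism $\xi_{m+1}|_{C_m}\cong\xi_m$, relative to which the new cells solve these problems. Let $C=\bigcup C_m$. The same corollary gives an object $\xi\in\D_S\ev C$ with compatible isomorphisms $\xi|_{C_m}\cong\xi_m$. Every map $\partial\Delta^n\to C$ factors through some $C_m$, so every problem for a boundary inclusion has a solution in $(C,\xi)$.

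\emph{Every problem has a solution.} Filter $K\subset L$ by its relative skeleta $L_n$. Given a solution on $L_{n-1}$, solve the induced problem on each $n$-cell. This extends the map to $L_n$. It also gives isomorphisms on $L_{n-1}$ and on the cells, which agree on the boundaries. By the fullness part of Corollary~\ref{cor:glue} these are the restrictions of a map in $\D\ev{L_n}$, which is invertible by (D2). Fullness for the union $L=\bigcup L_n$ then completes the solution.

\emph{$C$ is a quasi-category.} For an inner horn $f\colon\Lambda^n_k\to C$, Proposition~\ref{prop:deloc}(iii) supplies the remaining data of a problem. A solution to it fills the horn.

\emph{Each $\xi_X\colon h(C^X)\to\D_S\ev X$ is an equivalence.} Solving problems for $\emptyset\subset X$ shows that it is essentially surjective. Any arrow $\theta\colon f^*\xi\to g^*\xi$ is isomorphic to $\dia y$ for some $y\in\D_S\ev{X\times\Delta^1}$. This defines a problem for $X\times\partial\Delta^1\subset X\times\Delta^1$, and a solution $H$ satisfies $\dia(H^*\xi)=\theta$. So $\xi_X$ is full.

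Finally, let $H$ and $H'$ be edges of $C^X$ from $f$ to $g$ with the same image under $\xi_X$. Let $s\colon X\times\Delta^2\to C$ be the degenerate 2-simplex whose edges $01$, $12$ and $02$ are $H$, $\id_g$ and $H$. Let $b\colon X\times\partial\Delta^2\to C$ be obtained from its boundary by replacing the edge $02$ with $H'$. Since $\dia$ is full, there is an isomorphism $H'^*\xi\cong H^*\xi$ that is the identity at both ends. By Corollary~\ref{cor:glue}, this isomorphism and the identity over $X\times\Lambda^2_1$ are the restrictions of an isomorphism between $b^*\xi$ and the restriction of $s^*\xi$. A solution to the resulting problem extends $b$ to $X\times\Delta^2$, which shows that $H=H'$ in $h(C^X)$.

By Observation~\ref{obs:yoneda}, we may take $C_S=C$.
\end{proof}

We also need to know that limits in a derivator are limits in the quasi-categorical sense.

\begin{lem}\label{lem:limits}
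Let $C$ be a locally small quasi-category with $\Ho(C)\simeq\D_S$, where $S$ need not be small. If the limit in $\D$ of a diagram $d\colon A\to C$ lies in $\D_S(\one)$, then its limit cone is a limit cone in $C$. The dual holds for colimits. In particular, if $\Ho(C)\simeq\D$ then $C$ is a model of $\D$.
\end{lem}

\begin{proof}
Let $\ell$ be that limit, let $c\in C$, and write $\underline c$ for a constant diagram at $c$. The cone induces a map of small spaces $\Map_C(c,\ell)\to\Map_{C^A}(\underline c,d)$. On applying the functor of unbased homotopy classes $[NB,-]$, for a small category $B$, we obtain the map
\[ \Hom_{\D(B)}(\underline c,\underline\ell)\longrightarrow\Hom_{\D(B\times A)}(\underline c,\underline d). \]
This is a bijection by \ref{rec:facts}(d). Every small space has the homotopy type of some $NB$, so the original map is an equivalence.
\end{proof}

\section{Assembling a model}\label{sec:assemble}

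Step (II) is the following proposition. It contains the ``if'' half of Theorem~\ref{thm:criterion}.

\begin{prop}\label{prop:assemble}
To each strong derivator $\D$ one can associate a tower $X$ of 2-connected spaces such that $\D$ has a model if $\holim X$ is non-empty.
\end{prop}

\begin{proof}
Write the set of objects of $\D(\one)$ as an increasing union of small sets $S_\alpha$, for $\alpha<\kappa$. Since $\kappa$ is regular, $\D$ is the union of the prederivators $\D_{S_\alpha}$. Put $C_\alpha=C_{S_\alpha}$. By Theorem~\ref{thm:arlin}, the chain of inclusions between the $\D_{S_\alpha}$ is equivalent to the image under $\Ho$ of a pseudofunctor $\alpha\mapsto C_\alpha$. The same theorem identifies $C_\alpha$ with the full subcategory of $C_\beta$ determined by $S_\alpha$, so the transition functors are fully faithful. Let $X$ be the tower of Proposition~\ref{prop:rectify}.

If $\holim X$ is non-empty, then we may suppose that the pseudofunctor underlies a functor $\kappa\to\Cat_\infty$. Let $C$ be its colimit. The functors $C_\alpha\to C$ are fully faithful, and every small diagram in $C$ factors through one of them. Hence $C$ is locally small, and $\Ho(C)$ is the pseudo-colimit of the chain $\Ho(C_\alpha)\simeq\D_{S_\alpha}$. That pseudo-colimit is $\D$, and Lemma~\ref{lem:limits} shows that $C$ is a model.
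\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\kappa$ is weakly compact. By Lemma~\ref{lem:connected} and Proposition~\ref{prop:assemble}, every strong derivator has a model. Given minimal quasi-categories $C$ and $D$, write $C$ as the union of a $\kappa$-chain of small full subcategories $C_\alpha$. Then $D^C\simeq\holim D^{C_\alpha}$, and each $D^{C_\alpha}$ is locally small. Also $\Ho(C)$ is the union, and hence the pseudo-colimit, of the $\Ho(C_\alpha)$. By Lemma~\ref{lem:h-commutes} and Theorem~\ref{thm:arlin},
\[ h(D^C)\simeq\holim h(D^{C_\alpha})\simeq\holim\Hom(\Ho(C_\alpha),\Ho(D))\simeq\Hom(\Ho(C),\Ho(D)). \]
So $\Ho$ is a biequivalence.

Suppose instead that $\kappa$ is not weakly compact, and choose a tower $T$ of non-empty small sets with empty limit. We show that $\Ho$ is not faithful on 2-cells. Let $P$ be the complete lattice $(\kappa+1)\op$, and define $F,G\colon P\to\Sp$ as follows. Both are empty at $\kappa$. For $\alpha<\kappa$, the space $F(\alpha)$ is a point, and $G(\alpha)$ is the graph with two vertices joined by one edge for each element of $T_\alpha$. The two vertices define natural transformations $a,b\colon F\to G$.

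Any small diagram in $P$ factors through a subposet of the form $[0,\alpha]\cup\{\kappa\}$. The restriction of $F$ to this subposet is corepresented by $\alpha$, and $G(\alpha)$ is connected. So the restrictions of $a$ and $b$ are homotopic. Thus $\Ho(a)=\Ho(b)$.

A homotopy from $a$ to $b$ on all of $P$ would give a compatible family of homotopy classes of paths between the two vertices of $G(\alpha)$. Each class is represented by a unique non-empty reduced word in the edges $T_\alpha$. The lengths of these words do not decrease with $\alpha$, so they are eventually constant. From that point on restriction involves no cancellation, and the first letters of the words define an element of $\lim T$. This is impossible, so $a\neq b$ in $\qCat_2$.
\end{proof}

\subsection*{Compact generation and algebras}

The first of our two applications requires no assumption on $\kappa$.

\begin{cor}\label{cor:compact}
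Let $\D$ be a strong derivator. Suppose that there is a small set $S_0$ such that $C_{S_0}$ is dense in $C_S$ for every small $S\supset S_0$. Then $\D$ has a model. This applies whenever $\D$ is stable and the triangulated category $\D(\one)$ is compactly generated.
\end{cor}

\begin{proof}
Start the chain in the proof of Proposition~\ref{prop:assemble} at $S_0$. By Proposition~\ref{prop:rectify}(ii) the tower $X$ is constant, so its homotopy limit is non-empty.

In the compactly generated case, let $S_0$ be a set of representatives of the compact objects. Every object is built from $S_0$ by iterated shifts, cones and small coproducts \cite{Ne}. Density passes to intermediate full subcategories, so we are free to enlarge $S$. We may therefore assume that $S$ is closed under shifts and cones, and that each of its members is built from $S_0$ by operations performed within $S$. By Lemma~\ref{lem:limits}, $C_S$ is stable and the coproducts involved are coproducts in $C_S$. The restricted Yoneda functor $C_S\to\operatorname{Ind}(C_{S_0})$ is exact, and it preserves those coproducts by compactness. It is fully faithful on maps out of objects of $S_0$, and hence by induction on maps out of every object of $S$.
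\end{proof}

A monad on a derivator is only a 2-categorical structure, and its levelwise algebras need not form a strong derivator \cite{LN}. For the monad of an adjunction, Theorem~\ref{thm:main} recovers the missing coherence.

\begin{cor}\label{cor:monadic}
Let $\kappa$ be weakly compact, let $u\colon\D'\to\D$ be a right adjoint morphism of strong derivators, and let $C$ be a model of $\D$. Then the induced monad on $\D$ comes from a homotopy coherent monad $t$ on $C$. If $u$ is conservative and preserves colimits of simplicial objects, then the quasi-category of algebras $C[t]$ is a model of $\D'$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} the adjunction comes from an adjunction in $\qCat_2$, and this extends to a homotopy coherent adjunction \cite{RV2}. Under the further hypotheses its right adjoint is conservative and, by Lemma~\ref{lem:limits}, preserves colimits of simplicial objects. The monadicity theorem of \cite{RV2} applies.
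\end{proof}

\section{Derivators without models}\label{sec:counter}

It remains to show that the obstruction of Proposition~\ref{prop:assemble} is realised. Let $k=\mathbb F_2$. We treat two cases together. In the first, $\V$ is the quasi-category of pointed spaces and $RY=Y_+$. In the second, $\V$ is the derived quasi-category of $k$ and $RY=k[Y]$, the free simplicial vector space. In both cases $RY$ is the underlying space of the free object of $\V$ on a space $Y$, and $R$ preserves discrete spaces and geometric realisations.

\begin{prop}\label{prop:encode}
Let $X$ be a tower of 2-connected spaces. There is a strong derivator $\D$, stable in the second case, such that if $\D$ has a model then the generator of $R(*)$ lifts to a point of $\holim RX$.
\end{prop}

In the first case such a lift is a point of $\holim X$. So this proposition completes the proof of Theorem~\ref{thm:criterion}.

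\subsection*{The derivator of a tower}

Take $X$ to be a strict functor to small simplicial sets, and now write its values as $X(\xi)$. Regard $X$ as a presheaf of spaces on $\kappa$. It is the geometric realisation of the discrete presheaves $X_n$ of $n$-simplices. An object $e$ of the right fibration $E\to\kappa$, lying over $\alpha$, is a map $y(\alpha)\to X$ from the representable presheaf. Put
\[ P_n(e)=y(\alpha)\times_XX_n, \]
the pullback being formed in presheaves of spaces. Colimits are universal, so $\colim_nP_n(e)\simeq y(\alpha)$.

Denote the objects of $\kappa\times[1]$ by $u_\xi=(\xi,0)$ and $w_\xi=(\xi,1)$, and those of $\kappa\times\Delta\op$ by $v_{\eta,n}$. Join these two categories by the collage in which
\[ \Map(u_\xi,v_{\eta,n})=X_n(\xi),\qquad\Map(w_\xi,v_{\eta,n})=P_n(e)(\xi)\qquad\text{for }\xi\leq\eta, \]
and there are no other maps between them. The arrow $u_\xi\to w_\xi$ acts by the projection $P_n(e)\to X_n$. Let $Z(e)$ be the small full subcategory of objects whose ordinal index is at most $\alpha$.

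This is functorial in $e\in E$. For an arrow $e\to e'$, the map $P_n(e)\to P_n(e')$ is an equivalence at each $\xi\leq\alpha$. So $Z(e)\to Z(e')$ is fully faithful. It is the inclusion of a sieve, since no arrow decreases the index. Let
\[ C(e)=\V^{Z(e)\op}. \]
Left Kan extension $C(e)\to C(e')$ is extension by the zero object. It is therefore fully faithful and preserves all limits and colimits.

By Observation~\ref{obs:h2} we have $h_2E\simeq\kappa$. So the functor $e\mapsto C(e)$ induces a pseudofunctor $\kappa\to\qCat_2$, whose value $C_\alpha$ is $C(e_\alpha)$ for a chosen $e_\alpha$ over $\alpha$. Define $\D$ to be the pseudo-colimit
\[ \D(A)=\colim_{\alpha<\kappa}h(C_\alpha^A). \]
The transition functors are fully faithful and commute with Kan extensions, and every small family of diagrams comes from a single stage. It follows that $\D$ inherits (D1)--(D5) from the derivators $\Ho(C_\alpha)$, and in the second case it inherits stability. Its values are locally small and have cardinality $\kappa$.

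\begin{proof}[Proof of Proposition~\ref{prop:encode}]
Identify each object $z$ of $Z(e)$ with the free $\V$-valued presheaf that it represents. Then $\Map(z,-)$ is the underlying space of the value at $z$, and
\[ \Map_{C(e)}(z,z')\simeq R\Map_{Z(e)}(z,z'). \]
Consider the full subcategory of the collage on the $u$'s and $v$'s, and the full subcategory on the $u$'s and $w$'s. Both are ordinary categories that do not depend on $e$. So each of them maps to $\D(\one)$, and the two functors agree on the $u$'s.

Let $M$ be a model of $\D$. By Theorem~\ref{thm:arlin}, each small full subcategory of $M$ is equivalent to a full subcategory of some $C_\alpha$, compatibly with the morphisms to $\D$. These equivalences match the colimit cones of $M$ with those of $C_\alpha$, since both are the colimit cones of $\D$. So any statement about the mapping spaces and colimits of a small diagram in $M$ can be checked in some $C_\alpha$.

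In particular, each of our two functors to $\D(\one)\simeq hM$ lands in a full subcategory of $M$ whose mapping spaces are discrete. It therefore lifts to $M$, uniquely up to equivalence. We obtain functors $u,w\colon\kappa\to M$ and $v\colon\kappa\times\Delta\op\to M$, a natural transformation $u\to w$, and equivalences
\[ \Map_M(u_\xi,v_{\eta,n})\simeq RX_n(\xi). \]
These are natural in $n$ and in the poset $I=\{(\xi,\eta)\in\kappa\op\times\kappa\mid\xi\leq\eta\}$. Put $V_\eta=\colim_nv_{\eta,n}$. We now have a diagram of functors $I\to\Sp$:
\[ \Map_M(w_\xi,V_\eta)\longrightarrow\Map_M(u_\xi,V_\eta)\xleftarrow{\ \rho\ }\colim_nRX_n(\xi)\simeq RX(\xi)\longrightarrow R(*). \]

We claim that $\rho$ is an equivalence, and that so is the resulting composite from left to right. For a fixed pair $(\xi,\eta)$ we may check this in $C_\alpha$, for some large $\alpha$. The simplicial object $v_{\eta,\bullet}$ is the standard one there, because it is determined by its underlying diagram in the homotopy category. Colimits in $C_\alpha$ are computed pointwise, so $\rho$ is an equivalence. For the same reason
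\[ \Map(w_\xi,V_\eta)\simeq R\bigl(\colim_nP_n(e_\alpha)(\xi)\bigr)\simeq R(*), \]
and the first map is obtained by applying $R$ to a point of $X(\xi)$. This proves the claim.

Thus $RX(\xi)\to R(*)$ has a section that is natural on all of $I$. It remains to observe that the projection $I\to\kappa\op$ is initial, so that it does not change homotopy limits. Its comma category at $\xi_0$ consists of the pairs with $\xi\geq\xi_0$, and the natural zigzag $(\xi,\eta)\to(\xi_0,\eta)\leftarrow(\xi_0,\xi_0)$ contracts this poset.
\end{proof}

\subsection*{Towers from derived limits}

Let $A$ be a functor from $\kappa\op$ to $k$-vector spaces. For $\delta\leq\kappa$, the derived limits $\dlim^n_{\alpha<\delta}A_\alpha$ are the cohomology groups of the standard complex
\[ C^n(\delta)=\prod_{\alpha_0<\dots<\alpha_n<\delta}A_{\alpha_0}. \]
Its differential $d$ is the sum over the ways of omitting one index, with each term restricted to $A_{\alpha_0}$. We write $t|\gamma$ for the restriction of a cochain $t$ to $C^n(\gamma)$.

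\begin{lem}\label{lem:gerbe}
If $A$ has small values and $\dlim^4_{\alpha<\kappa}A_\alpha\neq0$, then there is a tower $X$ of 2-connected spaces for which $1\in k$ does not lift to $\holim k[X]$.
\end{lem}

\begin{proof}
Let $c\in C^4(\kappa)$ be a cocycle that is not a coboundary. The functors $\alpha\mapsto C^n(\alpha+1)$ are products of coinduced functors, and they form an injective resolution of $A$ with limit $C^*(\kappa)$. Put
\[ N_0(\alpha)=\{(t,\epsilon)\in C^3(\alpha+1)\times k\mid dt=\epsilon\cdot c|(\alpha+1)\}, \]
and let $N_i(\alpha)=C^{3-i}(\alpha+1)$ for $1\leq i\leq3$. The exact sequence
\[ 0\to A\to N_3\to N_2\to N_1\to N_0\xrightarrow{\ \epsilon\ }k\to0 \]
represents the non-zero class $[c]\in\operatorname{Ext}^4(k,A)=\dlim^4A$. So $\epsilon\colon N\to k$ has no section in the derived category of $\kappa\op$-diagrams.

Regard $N(\alpha)$ as a simplicial vector space by the Dold--Kan correspondence, and let $X(\alpha)=\epsilon^{-1}(1)$. This is an Eilenberg--Mac\,Lane space $K(A_\alpha,3)$. The inclusion of $X$ extends to a linear map $k[X]\to N$ over $k$. Since $1$ does not lift to $\holim N$, it does not lift to $\holim k[X]$.
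\end{proof}

The existence of such an $A$ in the constructible universe is due to Bergfalk and Lambie-Hanson \cite{BLH}. We include a proof of the case we need, starting from the following two theorems.

\begin{rec}\label{rec:sets}
\emph{Mitchell's theorem} \cite{Mi} states that the cohomological dimension of $k$-linear inverse systems over a directed set of cofinality $\aleph_n$ is exactly $n+1$, and that it is infinite for cofinality at least $\aleph_\omega$.

\emph{Jensen's theorem} (\cite[\S6]{Je}, \cite[Chapter VII]{De}) states the following. Assume constructibility, and let $\kappa$ be inaccessible but not weakly compact. Every stationary subset of $\kappa$ contains a stationary set $S$ for which $\diamondsuit(S)$ holds, and for which there are closed unbounded sets $K_\delta\subset\delta$, one for each limit ordinal $\delta<\kappa$, with this property: if $\gamma<\delta$ is a limit point of $K_\delta$, then $\gamma\notin S$ and $K_\gamma=K_\delta\cap\gamma$.
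\end{rec}

\begin{lem}\label{lem:lim4}
Assume constructibility, and suppose that $\kappa$ is not weakly compact. Then some $A$ with small values has $\dlim^4_{\alpha<\kappa}A_\alpha\neq0$.
\end{lem}

\begin{proof}
Let $A_\alpha=\bigoplus_{\xi<\alpha}B$, with the projections as transition maps. We first choose the small vector space $B$ so that
\begin{equation}\tag{$\ddagger$}
\dlim^3_{\alpha<\delta}A_\alpha\neq0\quad\text{whenever $\delta$ has cofinality $\omega_3$.}
\end{equation}
Over $\omega_3$, Mitchell's theorem gives a small inverse system with $\dlim^4\neq0$, and it shows that $\dlim^4$ is right exact. For large enough $B$ that system is a quotient of the free system $F_\alpha=\bigoplus_{\alpha\leq\xi<\omega_3}B$, so $\dlim^4F\neq0$. Now $A$ is the quotient by $F$ of a constant system, which has no higher derived limits. This gives $(\ddagger)$ for $\delta=\omega_3$. For general $\delta$, restrict to a cofinal sequence of order type $\omega_3$. This does not change the derived limits, and the restricted system contains the previous one as a direct summand.

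Take $S$ and the sets $K_\delta$ as in \ref{rec:sets}, with $S$ consisting of ordinals of cofinality $\omega_3$. By $\diamondsuit(S)$ there are cochains $g_\delta\in C^3(\delta)$ such that each $t\in C^3(\kappa)$ satisfies $t|\delta=g_\delta$ for some $\delta\in S$. We define cochains $t_\delta\in C^3(\delta)$ by recursion on $\delta<\kappa$, and set
\[ c(\alpha_0,\dots,\alpha_3,\delta)=t_\delta(\alpha_0,\dots,\alpha_3). \]
We require that:
\begin{enumerate}[label=(\alph*)]
\item $dt_\delta=c|\delta$;
\item if $\delta\notin S$ is a limit ordinal and $\gamma<\delta$ is a limit point of $K_\delta$, then $t_\delta|\gamma=t_\gamma$.
\end{enumerate}
Condition (a) says exactly that $c$ is a cocycle. Evaluating on tuples that end in $\gamma$ shows also:
\begin{enumerate}[label=(\alph*),start=3]
\item if $dt=c|\delta$ and $\gamma<\delta$, then $t|\gamma-t_\gamma$ is the coboundary of $t(-,\gamma)$.
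\end{enumerate}

Let $t_0=0$, and let $t_{\gamma+1}$ be the extension of $t_\gamma$ by zero. Now let $\delta$ be a limit ordinal. By (b), the cochains $t_\gamma$ for the limit points $\gamma$ of $K_\delta$ extend one another. We extend them to a cochain $t\in C^3(\delta)$ with $dt=c|\delta$. If those limit points are unbounded in $\delta$, take the union.

Otherwise let $\gamma_0$ be the largest of them, or $0$ if there are none, and choose a cofinal sequence $\gamma_0<\gamma_1<\cdots$ in $\delta$. Start with $s_0=t_{\gamma_0}$. Suppose that $s_i\in C^3(\gamma_i)$ differs from $t_{\gamma_i}$ by a coboundary. By (c) we have $s_i=t_{\gamma_{i+1}}|\gamma_i+dr$ for some $r$. Extend $r$ by zero and put $s_{i+1}=t_{\gamma_{i+1}}+dr$. Let $t$ be the union of the $s_i$.

If $\delta\notin S$, put $t_\delta=t$. If $\delta\in S$, use $(\ddagger)$ to choose a cocycle $z\in C^3(\delta)$ that is not a coboundary. Then choose $t_\delta\in\{t,t+z\}$ so that $t_\delta-g_\delta$ is not a coboundary.

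This completes the recursion. If $c=dt$ for some $t\in C^3(\kappa)$, then $t|\delta=g_\delta$ for some $\delta\in S$, and (c) contradicts the choice of $t_\delta$. So $[c]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Lemmas~\ref{lem:lim4} and~\ref{lem:gerbe} give a tower $X$ of 2-connected spaces for which $1$ does not lift to $\holim k[X]$. The strong stable derivator that Proposition~\ref{prop:encode} associates to $X$ has no model.
\end{proof}

\begin{rmk}\label{rmk:zfc}
Constructibility was used only to keep the values of $A$ small. By Mitchell's theorem, for every $\kappa$ there is some $A$ with $\dlim^4A\neq0$. Choose a cardinal $\mu=\mu^{<\kappa}$ that bounds the values of the resulting $X$, and let $\V$ consist of the complexes of dimension at most $\mu$. The same construction gives a strong stable derivator on $\Cat$, whose values now violate our size conventions.

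It has no model of any size. Indeed, a model $M$ would be stable, and the facts that we checked using Theorem~\ref{thm:arlin} can then be read off from $\D$ directly. The homotopy groups of the mapping spectra of $M$ are the groups $\Hom_{\D(\one)}(\Sigma^ma,b)$, and $V_\eta$ is a colimit in $\D$. The map $\rho$ is an equivalence because $u_\xi$ is compact in $\D(\one)$ and its mapping spectra to the objects $v_{\eta,n}$ are connective.
\end{rmk}

\end{document}
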